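\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\title{Framed bicategories by pullback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Fr}{\mathbb{F}\mathbf{r}}
\newcommand{\Span}{\mathbb{S}\mathbf{pan}}
\newcommand{\Prod}{\mathbb{P}\mathbf{rod}}
\newcommand{\Dbl}{\mathcal{D}\mathit{bl}}
\newcommand{\Dblc}{\mathcal{D}\mathit{bl}_{\mathit{op}\ell}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\op}{^{\mathit{op}}}
\newcommand{\hop}{^{\mathit{h\cdot op}}}
\newcommand{\rev}{^{\mathit{rev}}}
\newcommand{\ten}{\otimes}
\newcommand{\iso}{\cong}
\newcommand{\hto}{\nrightarrow}
\newcommand{\maps}{\colon}
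\newcommand{\ep}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\makeatletter
\let\c@equation\c@thm
\numberwithin{equation}{section}
\makeatother

\begin{document}

\begin{abstract}
  Shulman proved that a well-behaved monoidal bifibration over a
  cartesian base gives rise to a framed bicategory.  We give a short
  proof, in which the framed bicategory is obtained by pulling back
  twice through a double category of spans.  Its coherence then comes
  from one lemma about cartesian arrows, and its monoidal structure
  and involution come from the universal property of the pullbacks.

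  The only hypothesis needed is the projection formula, which covers
  both cases of the original theorem at once.  We also show that the
  weak Beck-Chevalley condition alone does not suffice, and that the
  involution requires a symmetry hypothesis which is missing from the
  original statement.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Multiplying two matrices takes two steps: first one forms the products
$M_{ab}\ten N_{bc}$, and then one sums over $b$.  Both steps make
sense in a monoidal bifibration $\Phi\maps\sA\to\sB$ with cartesian
base, where they give the formula
\[M\odot N=\pi_!\Delta^*(M\ten N).\]
Shulman's theorem~\cite[Theorem~14.4]{shulman} says that, under either
of two hypotheses, this is the composition of a framed bicategory
$\Fr(\Phi)$, which inherits closed and symmetric monoidal structures
from $\Phi$.

The work in this theorem lies in coherence.  The first step is
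characterized by maps into it and the second by maps out of it, so an
iterated composite is joined to the corresponding tensor product only
by a zigzag.  In~\cite[\S\S16--17]{shulman} these zigzags are
straightened using Beck-Chevalley conditions, one constraint or axiom
at a time.  The units need a second argument under the second
hypothesis, and the monoidal structure and involution call for further
verifications of the same kind.

Our observation is that no zigzags arise if the two steps are carried
out in different double categories.  If we multiply but never sum, we
obtain a double category $\bbS$ of spans in $\sB$ whose apex is
decorated by an object of $\sA$.  Summing then takes us from arbitrary
spans to those of the form $A\leftarrow A\times B\to B$.  Moreover,
each step is a pullback:
\begin{equation}\label{eq:plan}
  \vcenter{\xymatrix{
      \Fr^+(\Phi) \ar[r]\ar[d] & \bbS \ar[r]\ar[d]^q & \sA \ar[d]^\Phi\\
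      \Prod(\sB) \ar[r]_J & \Span(\sB) \ar[r]_-G & \sB.}}
\end{equation}
Here $G$ takes a span to its apex and is oplax, while $J$ is the
inclusion of the product spans and is lax.  The double category
$\Fr^+(\Phi)$ is just $\Fr(\Phi)$ without a preferred choice of the
products $A\times B$.  One lemma constructs the right-hand square, and
its dual constructs the left-hand square.  The hypotheses on $\Phi$
enter once, to show that composition in $\bbS$ preserves certain
opcartesian arrows.  Since pullbacks are functorial, the monoidal
structure and the involution require no further coherence diagrams.

We state the theorem in \S\ref{sec:statement}, prove two lemmas in
\S\ref{sec:lemmas}, and give the proof in
\S\S\ref{sec:spans}--\ref{sec:symmetry}.  We use no result
of~\cite{shulman}; we assume only elementary facts about cartesian
arrows and spans, Mac Lane's coherence theorem, and transport of
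structure along equivalences.  Several ingredients have precedents,
notably the theory of decorated cospans, and we discuss these in
appendix~\ref{sec:other}.

\section{Framed bicategories from fibrations}
\label{sec:statement}

We follow the terminology of~\cite{shulman}, and ignore questions of
size.  A \textbf{double category} $\bbD$ has a vertical category
$\bbD_0$, a category $\bbD_1$ of horizontal 1-cells and 2-cells, frame
functors $L,R\maps\bbD_1\to\bbD_0$, a composition $\odot$, and units
$U_A$.  Its constraints $\fa,\fl,\fr$ are natural isomorphisms
satisfying the pentagon and triangle axioms, and they are
\textbf{globular}, meaning that their frames are identities.  A
monoidal category is a double category with $\bbD_0=1$.  We call
$\bbD$ a \textbf{framed bicategory} if $(L,R)$ is a bifibration, and
\textbf{closed} if $\odot$, restricted to globular 2-cells, has a right
adjoint in each variable.

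An \textbf{oplax double functor} $G$ has natural globular constraints
$G_\odot\maps G(x\odot y)\to Gx\odot Gy$ and $G_U\maps GU_A\to
U_{GA}$, subject to axioms recalled in \S\ref{sec:lemmas}.  For a
\textbf{lax} functor they are reversed, and for a \textbf{strong} one
they are invertible.  With double transformations as 2-cells, the
oplax and the strong functors form 2-categories $\Dblc$ and $\Dbl$.  A
\textbf{symmetric monoidal} structure on $\bbD$ makes it a symmetric
pseudo-monoid in $\Dbl$.  An \textbf{involution} is a strong functor
$(-)\op\maps\bbD\hop\to\bbD$ from the horizontal dual, with an
invertible transformation $\xi\maps((-)\op)\op\to1$ such that
$(\xi_x)\op=\xi_{x\op}$.  It is \textbf{vertically strict} if $\xi$ is
the identity at objects, and \textbf{symmetric monoidal} if $(-)\op$
and $\xi$ are.

A \textbf{monoidal bifibration} is a strict monoidal functor
$\Phi\maps\sA\to\sB$ which is a bifibration, and such that $\ten$
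preserves cartesian arrows and opcartesian arrows.  It is
\textbf{symmetric} if $\sA$, $\sB$, and $\Phi$ are.  We choose a normal
cleavage and opcleavage, giving adjunctions $f_!\dashv f^*$ between
the fibers.  Recall that cartesian arrows contain the isomorphisms and
are closed under composition, that $\psi$ is cartesian whenever $\phi$
and $\phi\psi$ are, and that a cartesian arrow over an isomorphism is
an isomorphism.

Suppose now that $\sB$ is cartesian monoidal.  For $M,N$ over $X$ we
put $M\boxtimes N=\Delta^*(M\ten N)$.  For arrows $u,v$ over the same
arrow $f$, we let $u\boxtimes v$ be the unique arrow over $f$ which
commutes with $u\ten v$ and the defining cartesian arrows.  If $u$ and
$v$ are cartesian then so is $u\boxtimes v$, which gives the canonical
isomorphism $f^*M\boxtimes f^*N\iso f^*(M\boxtimes N)$.  We say that
$\Phi$ is
\begin{itemize}
\item \textbf{strongly BC} if for each pullback square $gh=fk$ the
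  canonical map $k_!h^*\to f^*g_!$ is invertible, and \textbf{weakly
    BC} if this holds when $f$ or $g$ is a product projection;
\item \textbf{internally closed} if $\boxtimes$ has right adjoints
  $N\rhd-$ and $-\lhd M$ on each fiber, and the canonical maps
  $f^*(N\rhd P)\to f^*N\rhd f^*P$ and $f^*(P\lhd M)\to f^*P\lhd f^*M$
  are invertible;
\item \textbf{externally closed} if each functor
  $\ten\maps\sA_X\times\sA_Y\to\sA_{X\times Y}$ has a right adjoint in
  each variable, compatibly with restriction (we will not need the
  compatibility);
\item a \textbf{$*$-bifibration} if each $f^*$ has a right adjoint.
\end{itemize}

\begin{defn}
  We say that $\Phi$ satisfies the \textbf{projection formula} if
  $u\boxtimes v$ is opcartesian whenever one of $u,v$ is opcartesian
  and the other is cartesian.  Equivalently, the canonical maps
  $f_!(M\boxtimes f^*N)\to f_!M\boxtimes N$ and $f_!(f^*N\boxtimes
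  M)\to N\boxtimes f_!M$ are invertible.
\end{defn}

\begin{thm}\label{thm:main}
  Let $\Phi\maps\sA\to\sB$ be a monoidal bifibration with $\sB$
  cartesian monoidal.  Suppose that $\Phi$ satisfies the projection
  formula, as it does if it is strongly BC or internally closed.  Then
  there is a framed bicategory $\Fr(\Phi)$ with the following
  description.
  \begin{enumerate}
  \item Its vertical category is $\sB$.
  \item Its 1-cells $A\hto B$ are the objects of $\sA$ over $A\times
    B$, and its 2-cells with frames $f,g$ are the arrows over $f\times
    g$.
  \item The composite of $M\maps A\hto B$ and $N\maps B\hto C$ is
    $\pi_!\Delta^*(M\ten N)$, formed along
    \[A\times B\times B\times C\xleftarrow{\;\Delta\;}A\times B\times C
    \xrightarrow{\;\pi\;}A\times C,\]
    with the induced action on 2-cells.
  \item The unit of $A$ is $\Delta_!\pi^*I$, formed along
    $1\xleftarrow{\pi}A\xrightarrow{\Delta}A\times A$.
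  \end{enumerate}
  If $\Phi$ is an externally closed $*$-bifibration, then $\Fr(\Phi)$
  is closed.  If $\Phi$ is symmetric, then $\Fr(\Phi)$ is symmetric
  monoidal, and has a vertically strict symmetric monoidal involution
  which fixes objects and has $M\op=\fs^*M$, where $\fs$ is the
  symmetry of $\sB$.
\end{thm}

This differs from~\cite[Theorem~14.4]{shulman} in two respects.  Our
hypothesis is weaker, since there $\Phi$ is assumed to be either
strongly BC, or both weakly BC and internally closed.  On the other
hand, the involution is asserted there even when $\Phi$ is not
symmetric, and that assertion is false.

\begin{eg}
  Let $\sB=1$, and let $\sA$ be the monoid $\{1,a,b\}$ with $xy=x$ for
  $x\neq1$, regarded as a discrete monoidal category.  Then $\Phi$ is
  strongly BC and $\Fr(\Phi)=\sA$.  An involution would be an
  anti-automorphism of this monoid.  There is none, since the monoid
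  has a left zero but no right zero.
\end{eg}

What remains true without symmetry is that the horizontal dual of
$\Fr(\Phi)$ comes from the reversed tensor product; see
Proposition~\ref{prop:functor}.  The next example shows that the weak
condition cannot replace the projection formula, as was suspected
in~\cite[\S17]{shulman}.

\begin{eg}
  Consider pairs $(X,S)$ of a finite set and a subset, with maps
  $\phi\maps X\to Y$ such that $\phi(S)\subseteq T$ as the morphisms
  $(X,S)\to(Y,T)$.  Let $\Phi$ be the opposite of the functor
  $(X,S)\mapsto X$.  Restriction is direct image and extension is
  inverse image, so disjoint union makes $\Phi$ a symmetric monoidal
  bifibration with cartesian base.  It is weakly BC, since
  $\phi(S\cap X)=(\phi+1_Z)(S)\cap Y$ for $S\subseteq X+Z$ and
  $\phi^{-1}(T)=(\phi+1_Z)^{-1}(T)$ for $T\subseteq Y$.  But the
  formulas above give $U_A=\emptyset$ and $U_A\odot M=M\cap B$ for
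  $M\subseteq A+B$, so the unit law fails.
\end{eg}

\section{Two lemmas}
\label{sec:lemmas}

The first lemma is standard (compare~\cite{fhm,ps}).  It is the only
place where the proof of Theorem~\ref{thm:main} refers to a
Beck-Chevalley condition or to internal closedness.

\begin{lem}\label{lem:projection}
  A monoidal bifibration with cartesian base which is strongly BC or
  internally closed satisfies the projection formula.
\end{lem}
\begin{proof}
  Let $u\maps M\to f_!M$ be opcartesian and $v\maps f^*N\to N$ be
  cartesian, over $f\maps X\to Y$.  We treat $u\boxtimes v$, the case
  of $v\boxtimes u$ being its mirror image.  The square on the left
  below lies over the pullback square on the right.
  \[\xymatrix{M\boxtimes f^*N \ar[r]\ar[d]_{u\boxtimes v} & M\ten N \ar[d]^{u\ten1}\\
    f_!M\boxtimes N \ar[r] & f_!M\ten N}
  \qquad\qquad
  \xymatrix{X \ar[r]^-{(1,f)}\ar[d]_f & X\times Y \ar[d]^{f\times1}\\
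    Y \ar[r]_-\Delta & Y\times Y}\]
  Its horizontal arrows are cartesian and $u\ten1$ is opcartesian.  In
  any such square, over $gh=f'k$ say, the left side is the composite
  $h^*\to h^*g^*g_!\iso k^*f'^*g_!\to f'^*g_!$, so factoring it through
  an opcartesian arrow yields the canonical map $k_!h^*\to f'^*g_!$.
  Hence $u\boxtimes v$ is opcartesian if $\Phi$ is strongly BC.

  If instead $\Phi$ is internally closed, then for $P$ over $Y$,
  precomposition with $u\boxtimes v$ is the composite bijection
  \begin{align*}
    \sA_Y(f_!M\boxtimes N,P)&\iso\sA_X(M,f^*(N\rhd P))\\
    &\iso\sA_X(M,f^*N\rhd f^*P)\iso\sA_X(M\boxtimes f^*N,f^*P).
  \end{align*}
  By the Yoneda lemma, $f_!(M\boxtimes f^*N)\to f_!M\boxtimes N$ is
  invertible.
\end{proof}

The second lemma contains all of the coherence.  By a \textbf{word} $w$
we mean a bracketed horizontal composite of variables and units.  The
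constraints of an oplax functor $G$ give maps $G_w\maps
G(w(x_1,\dots,x_n))\to w(Gx_1,\dots,Gx_n)$: we take the identity for a
variable, $G_U$ for a unit, and $G_{v\odot w}=(G_v\odot G_w)\circ
G_\odot$.  The axioms for $G$ say that
\begin{equation}\label{eq:oplax}
  G_{w'}\circ G\theta=\theta\circ G_w
\end{equation}
whenever $\theta\maps w\to w'$ is one of $\fa,\fl,\fr$.

\begin{defn}
  A strict double functor $p\maps\bbE\to\bbD$ is a \textbf{globular
    fibration} if $p_0$ is an identity, $p_1$ is a fibration, and
  $\alpha\odot\beta$ is cartesian whenever $\alpha$ and $\beta$ are
  globular and cartesian.  A \textbf{globular opfibration} is defined
  dually.
\end{defn}

\begin{lem}\label{lem:pullback}
  Let $p$ be a globular fibration and $G$ an oplax double functor.
  Then there is a 2-pullback in $\Dblc$
  \[\xymatrix{\bbP \ar[r]^K\ar[d]_q & \bbE \ar[d]^p\\ \bbC \ar[r]_G & \bbD}\]
  in which $\bbP_0=\bbC_0$ and $\bbP_1=\bbC_1\times_{\bbD_1}\bbE_1$,
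  the projection $q$ is strict, and the constraints of the projection
  $K$ are any chosen cartesian lifts of those of $G$.  An oplax
  functor $F$ into $\bbP$ is strong provided that $qF$ is strong and
  the constraints of $KF$ are cartesian.
\end{lem}
\begin{proof}
  Put $K_0=G_0$.  Define $x\odot y$ and $U_A$ in $\bbP$ by requiring
  that $q$ preserve them and that
  \[K_\odot\maps K(x\odot y)\to Kx\odot Ky
  \qquad\text{and}\qquad K_U\maps KU_A\to U_{GA}\]
  be the chosen cartesian lifts of $G_\odot$ and $G_U$.  These lifts
  are globular because $p_0$ is an identity.  Everything else will
  follow from this restatement of cartesianness.
  \begin{itemize}
  \item[$(*)$] If $\kappa\maps Kx\to e$ is cartesian, then
    $\alpha\mapsto(q\alpha,\kappa\circ K\alpha)$ is a bijection from
    2-cells $z\to x$ in $\bbP$ to pairs $(\gamma\maps qz\to
    qx,\;\delta\maps Kz\to e)$ with $p\delta=p\kappa\circ G\gamma$.
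  \end{itemize}
  By $(*)$ and the naturality of $G_\odot$ and $G_U$, the operations
  $\odot$ and $U$ extend uniquely to functors which are preserved by
  $q$ and make $K_\odot$ and $K_U$ natural.  By induction, each $K_w$
  is natural, globular, and cartesian, and lies over $G_w$.

  Let $\theta\maps w\to w'$ be one of $\fa,\fl,\fr$.
  By~\eqref{eq:oplax} and $(*)$, there is a unique 2-cell $\theta$ in
  $\bbP$ with
  \begin{equation}\label{eq:lift}
    q\theta=\theta\qquad\text{and}\qquad K_{w'}\circ K\theta=\theta\circ K_w.
  \end{equation}
  It is globular, and by uniqueness it is natural, with inverse
  obtained in the same way from $\theta^{-1}$.  The
  relations~\eqref{eq:lift} are preserved by vertical composition, and
  by horizontal composition since $K_\odot$ is natural.  They are also
  preserved when words $v_i$ are substituted for the variables, since
  $K_{w(v_1,\dots,v_n)}=w(K_{v_1},\dots,K_{v_n})\circ K_w$ and $\theta$
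  is natural in $\bbE$.  They therefore hold for both sides of the
  pentagon and triangle axioms.  These axioms are true in $\bbC$ and
  $\bbE$, so by $(*)$ they are true in $\bbP$.  Thus $\bbP$ is a double
  category, and~\eqref{eq:lift} says that $q$ is strict and $K$ is
  oplax.

  Now let $F'\maps\bbT\to\bbC$ and $F''\maps\bbT\to\bbE$ be oplax with
  $GF'=pF''$.  They determine functors $F_i\maps\bbT_i\to\bbP_i$.  By
  $(*)$ there is a unique $F_\odot$, necessarily natural, with
  $qF_\odot=F'_\odot$ and $K_\odot\circ KF_\odot=F''_\odot$, and
  likewise for $F_U$.  By induction $K_w\circ KF_w=F''_w$, so $(*)$
  and~\eqref{eq:lift} reduce the axioms~\eqref{eq:oplax} for $F$ to
  those for $F'$ and $F''$.  Similarly, $(*)$ shows that a
  transformation into $\bbP$ respects constraints exactly when its
  composites with $q$ and $K$ do.  So the square is a 2-pullback.

  Finally, if $F'_\odot$ is invertible and $F''_\odot$ is cartesian,
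  then $KF_\odot$ is a cartesian arrow over an isomorphism.  Hence
  $F_\odot$ is invertible, and the same applies to $F_U$.
\end{proof}

Reversing vertical arrows and 2-cells gives the dual lemma, in which a
globular \emph{op}fibration is pulled back along a \emph{lax} functor.

\section{Decorated spans}
\label{sec:spans}

In this section we construct diagram~\eqref{eq:plan}, for a monoidal
bifibration $\Phi$ with cartesian base which satisfies the projection
formula.

Call an arrow of $\sB$ a \textbf{projection} if it is one leg of a
binary product diagram.  Identities are projections, and so are
composites of projections.  If $Y\to B$ is a projection with
complementary factor $Z$, then its pullback along any $X\to B$ exists
and is the projection $X\times Z\to X$.  So even if $\sB$ lacks some
pullbacks, the spans whose legs are both projections, together with
all maps of spans, form a double category in the usual way.  We denote
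it by $\Span(\sB)$, and we choose $A\times B\times C$ as the pullback
of $A\times B$ and $B\times C$ over $B$.

Taking the apex of a span defines an oplax functor $G$ from
$\Span(\sB)$ to the monoidal category $\sB$, with constraints
$X\times_BY\to X\times Y$ and $A\to1$.  The axioms hold because a map
into a product is determined by its components.  Since $\Phi$ is a
globular fibration, Lemma~\ref{lem:pullback} gives a double category
$\bbS$ and a strict functor $q\maps\bbS\to\Span(\sB)$.  A 1-cell of
$\bbS$ is a span $A\leftarrow X\to B$ together with an object $M$ over
$X$, which we call its \textbf{decoration}.  The composite, which we
write as $M*N$, is decorated by the restriction of $M\ten N$ to
$X\times_BY$, and the unit of $A$ is decorated by $I_A=\pi^*I$.

\begin{prop}\label{prop:opfib}
  The functor $q\maps\bbS\to\Span(\sB)$ is a globular opfibration.
\end{prop}
\begin{proof}
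  Being a pullback of $\Phi$, the functor $q_1$ is an opfibration, and
  a 2-cell is opcartesian just when its underlying arrow in $\sA$ is.
  By the functoriality of $*$, it suffices to show that $u*1_N$ and
  $1_N*u$ are opcartesian when $u$ is globular and opcartesian.  These
  two cases are mirror images, and we treat the first.

  Let $u\maps M\to M'$ lie over a map $h\maps X\to X'$ of spans from
  $A$ to $B$, and let $N$ decorate $B\leftarrow Y\to C$.  Write $Y\iso
  B\times Z$, so that $h\times_B1_Y$ is identified with
  $h\times1\maps X\times Z\to X'\times Z$.  Let $N_1$ and $N_1'$ be the
  restrictions of $N$ to $X\times Z$ and $X'\times Z$, and let $v\maps
  N_1\to N_1'$ be the induced cartesian arrow over $h\times1$.  The
  arrow $M\ten I_Z\to M\ten I\iso M$ is cartesian over the projection
  $X\times Z\to X$, so the composite
  \[(M\ten I_Z)\boxtimes N_1\longrightarrow(M\ten I_Z)\ten N_1
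  \longrightarrow M\ten N\]
  is cartesian over $X\times_BY\to X\times Y$.  It thus identifies its
  domain with $M*N$, and similarly for $M'$.  Under these
  identifications
  \[u*1_N=(u\ten1_{I_Z})\boxtimes v,\]
  since both sides lie over $h\times1$ and commute with $u\ten1_N$ and
  the cartesian arrows just described.  Now $u\ten1_{I_Z}$ is
  opcartesian and $v$ is cartesian, so the projection formula applies.
\end{proof}

Call a span a \textbf{product span} if its legs form a product
diagram.  There is exactly one map with any given frames from an
arbitrary span to a product span.  Let $\Prod(\sB)$ have vertical
category $\sB$, the product spans as 1-cells, and the maps of spans as
2-cells.  Define the composite of any two 1-cells $A\hto B\hto C$ to be
the chosen product $A\times C$, and the unit of $A$ to be $A\times A$.
All the required 2-cells then exist uniquely, so $\Prod(\sB)$ is a
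double category and the inclusion $J\maps\Prod(\sB)\to\Span(\sB)$ is a
lax functor in exactly one way.  By Proposition~\ref{prop:opfib} and
the dual of Lemma~\ref{lem:pullback}, we can pull back $q$ along $J$
to obtain a double category $\Fr^+(\Phi)$.

\begin{prop}\label{prop:framed}
  The 1-cells of $\Fr^+(\Phi)$ whose spans are the chosen products,
  with all 2-cells between them, form a framed bicategory $\Fr(\Phi)$
  as described in Theorem~\ref{thm:main}.  It is closed if $\Phi$ is
  an externally closed $*$-bifibration.
\end{prop}
\begin{proof}
  These 1-cells include all composites and units, so they form a
  double category, with the stated 1-cells and 2-cells.  Its composite
  is the extension of $M*N=\Delta^*(M\ten N)$ along the constraint
  $\pi\maps A\times B\times C\to A\times C$ of $J$.  Its unit is the
  extension of $I_A$ along the constraint $\Delta\maps A\to A\times
  A$.  The functor $(L,R)$ is the pullback of $\Phi$ along
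  $\times\maps\sB\times\sB\to\sB$, hence a bifibration.  Under the last
  hypothesis, $\pi_!\Delta^*(-\ten N)$ and $\pi_!\Delta^*(M\ten-)$ are
  composites of left adjoints.
\end{proof}

\section{Symmetry and involutions}
\label{sec:symmetry}

Let $\calM$ be the 2-category of monoidal bifibrations with cartesian
base which satisfy the projection formula.  A morphism $\Phi\to\Phi'$
is a pair of strong monoidal functors with $\Phi'F_1=F_0\Phi$ as
monoidal functors, where $F_1$ preserves cartesian and opcartesian
arrows.  A 2-cell is a pair of monoidal transformations, one lying
over the other.  Finite products in $\calM$ are formed componentwise.
Reversing the tensor products of $\sA$ and $\sB$ gives a 2-functor
$\Phi\mapsto\Phi\rev$ on $\calM$ whose square is the identity.

\begin{prop}\label{prop:functor}
  The construction $\Fr^+$ is a 2-functor $\calM\to\Dbl$ which
  preserves finite products.  There are 2-natural isomorphisms
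  $\sigma_\Phi\maps\Fr^+(\Phi)\hop\to\Fr^+(\Phi\rev)$, given by
  exchanging the legs of a span, with
  $\sigma_{\Phi\rev}\circ\sigma_\Phi\hop=1$.
\end{prop}
\begin{proof}
  Let $(F_1,F_0)$ be a morphism.  By the unit axioms, the oplax
  constraint of $F_0$ is the canonical map $F_0(X\times Y)\to
  F_0X\times F_0Y$, so $F_0$ preserves finite products.  It therefore
  preserves projections, their pullbacks, and product spans, and
  induces strong functors on $\Span$ and $\Prod$.  These commute with
  $G$ and $J$, including constraints, since the maps to be compared
  are maps into products with the same components.  Transformations
  act componentwise, and also commute with $G$ and $J$.

  The right-hand pullback in~\eqref{eq:plan} now gives a functor
  $\bbS\to\bbS'$, acting by $F_1$ on decorations.  It is strong by the
  last part of Lemma~\ref{lem:pullback}, since $F_1$ is strong and
  preserves cartesian arrows.  It also preserves opcartesian 2-cells,
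  so in the same way the left-hand pullback gives a strong functor
  $\Fr^+(\Phi)\to\Fr^+(\Phi')$.  Transformations are induced likewise,
  and 2-functoriality follows from uniqueness.  Finite products are
  preserved because $\Span$, $\Prod$, and pullbacks preserve them.

  The horizontal dual of a monoidal category is its reverse.
  Exchanging legs gives strong isomorphisms
  $\Span(\sB)\hop\iso\Span(\sB\rev)$ and
  $\Prod(\sB)\hop\iso\Prod(\sB\rev)$, which are 2-natural and
  self-inverse and commute with $G$ and $J$.  Passing to pullbacks
  twice yields $\sigma_\Phi$, with the same properties.
\end{proof}

\begin{prop}\label{prop:symmetric}
  If $\Phi\in\calM$ is symmetric, then $\Fr(\Phi)$ is symmetric
  monoidal, with an involution as described in Theorem~\ref{thm:main}.
\end{prop}
\begin{proof}
  We use Mac Lane's coherence theorem~\cite[XI.1]{maclane}: two
  canonical isomorphisms in a symmetric monoidal category which effect
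  the same permutation of the variables are equal.  It shows that the
  functors $\ten\maps\sA\times\sA\to\sA$ and $I\maps1\to\sA$, and the
  identity functor $c\maps\sA\rev\to\sA$, are strong monoidal, with
  canonical constraints.  It also shows that the associativity, unit,
  and symmetry isomorphisms are monoidal transformations, that $c\circ
  c\rev=1$, and that $c\circ\ten\rev=\ten\circ(c\times c)$ and $c\circ
  I\rev=I$ as monoidal functors.  The same holds in $\sB$, and $\Phi$
  preserves all these data.  Since $\ten$ preserves cartesian and
  opcartesian arrows, $\Phi$ is therefore a symmetric pseudo-monoid in
  $\calM$, and $c\maps\Phi\rev\to\Phi$ is a strict morphism of
  symmetric pseudo-monoids with $c\circ c\rev=1$.

  By Proposition~\ref{prop:functor}, $\Fr^+(\Phi)$ is then symmetric
  monoidal, and $(-)^\dagger=\Fr^+(c)\circ\sigma_\Phi$ is a strict
  morphism of symmetric pseudo-monoids $\Fr^+(\Phi)\hop\to\Fr^+(\Phi)$.
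  It exchanges the legs of a span and keeps the decoration, and its
  square is
  $\Fr^+(c\circ c\rev)\circ\sigma_{\Phi\rev}\circ\sigma_\Phi\hop=1$.

  It remains to pass to the chosen products.  For a 1-cell $x\maps
  A\hto B$ of $\Fr^+(\Phi)$ with apex $X$, restriction along the
  canonical isomorphism $A\times B\iso X$ gives a 1-cell $rx$ of
  $\Fr(\Phi)$ and a globular isomorphism $\ep_x\maps rx\to x$.  If $x$
  is already in $\Fr(\Phi)$, then $\ep_x$ is an identity.  Conjugation
  by $\ep$ makes $r$ a strong functor, and $\ep$ a double
  transformation with $r\ep=1$.  Thus $r$ and the inclusion form an
  adjoint equivalence in $\Dbl$ which is the identity on vertical
  categories.  Pseudo-monoid structures transport along adjoint
  equivalences (compare~\cite{kelly}), so $\Fr(\Phi)$ becomes symmetric
  monoidal in such a way that both functors and $\ep$ are symmetric
  monoidal.

  Define $M\op=r(M^\dagger)=\fs^*M$ and
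  $\xi_M=r\big((\ep_{M^\dagger})^\dagger\big)$.  These are composites
  of symmetric monoidal functors and transformations, and $\xi$ is the
  identity at objects.  Naturality of $\ep$ gives
  $\xi_M=(\ep_{M^\dagger})^\dagger\circ\ep_{(M\op)^\dagger}$.  Applying
  $r\big((-)^\dagger\big)$ and using $r\ep=1$, we obtain
  $(\xi_M)\op=\xi_{M\op}$.
\end{proof}

Lemma~\ref{lem:projection} and Propositions~\ref{prop:framed}
and~\ref{prop:symmetric} together prove Theorem~\ref{thm:main}.  We
also obtain the dual form,~\cite[Theorem~14.9]{shulman}, with the same
correction concerning the involution.

\begin{cor}
  Let $\Phi$ be a monoidal bifibration with cocartesian base, in which
  every pushout square satisfies the Beck-Chevalley condition.  Then
  the conclusions of Theorem~\ref{thm:main} hold, with
  $M\odot N=\eta^*\nabla_!(M\ten N)$ and $U_A=\nabla^*\eta_!I$, where
  $\nabla$ and $\eta$ are induced by codiagonals and initial maps.
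\end{cor}
\begin{proof}
  The opposite bifibration is strongly BC.  Apply
  Theorem~\ref{thm:main} to it, and reverse the vertical arrows and
  2-cells of the result.  If $\Phi$ is an externally closed
  $*$-bifibration, then $\odot$ is again a composite of left adjoints
  in each variable.
\end{proof}

\appendix

\section{Relation to other work}
\label{sec:other}

The construction of $\Fr(\Phi)$, and the method of proving coherence
by unique factorization through cartesian arrows, are
Shulman's~\cite{shulman}.  That paper also has a separate theorem on
functoriality; Proposition~\ref{prop:functor} is a version of its
strong case, and we do not treat lax or oplax morphisms of
bifibrations.  Ponto and Shulman~\cite{ps} observed that internal
closedness enters the construction through the projection formula,
which they combine with a Beck-Chevalley condition for projections.

There are other approaches to the theorem.  Malkiewich and
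Ponto~\cite{mp} recover the horizontal bicategory, in the symmetric
case, from a general coherence theorem for string diagrams.
Martin~\cite{martin} works through the construction by explicit
string-diagram calculations.  For fibrations with cartesian fibers,
Nasu~\cite{nasu} builds a virtual double category and determines when
it is a cartesian equipment.  The 2-category of kernels of a
six-functor formalism, as in~\cite{hm}, is likewise derived from
spans, by a change of enrichment which starts from an already coherent
lax monoidal functor on correspondences.

Our double category $\bbS$ is, up to duality and the restriction on
legs, that of Fong's decorated cospans~\cite{fong}.
Courser~\cite{courser} constructed a version of it as a comma object,
using the apex functor, and Patterson~\cite{patterson} obtained it
from the double Grothendieck construction of~\cite{clps}.  Baez,
Courser, and Vasilakopoulou~\cite{bcv} deduce it from Shulman's
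theorem, whereas we argue in the opposite direction.

Lemma~\ref{lem:pullback} is a form of reindexing for fibrations of
double categories, and we claim little novelty for it.  Its hypothesis
is not that of~\cite{clps}, where units and composition must preserve
all cartesian 2-cells.  The difference matters, because the arrows
$I_A\to I_B$ are rarely opcartesian.  The passage from $\bbS$ to
$\Fr^+(\Phi)$ is in the spirit of Day's reflection
theorem~\cite{day}, and regarding a symmetric monoidal category as a
pseudo-monoid among monoidal categories goes back to Joyal and
Street~\cite{js}.  What we have not found elsewhere is the
factorization~\eqref{eq:plan} and the resulting proof.

\end{document}
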